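\documentclass[12pt]{article}

\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}

\title{Near-optimal Computation of Parametric Minimum Bases in General Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the weights in a matroid vary linearly with a parameter, the
minimum-weight basis evolves by a sequence of swaps. For $m$ elements and rank
$r$, the worst-case length of this sequence has been known since 1998 to be
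$\Theta(mr^{1/3})$. But the standard algorithms that find it in a general
matroid need $\Omega(m^2)$ steps in the worst case. We relate the elements that
survive a simple pruning rule to the swaps in an arrangement of pseudolines.
The result is a deterministic algorithm that runs in $O(mr^{1/3}\log^2 m)$
time, where an incremental independence test counts as one step. This is
optimal up to the logarithmic factors. On an input with $k$ swaps, the same
algorithm runs in $O((m+m^{2/3}k^{2/3})\log^2 m)$ time.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The sequence of minimum bases of a matroid with linearly varying weights goes
by several names. For a uniform matroid, it is a level in an arrangement of
lines~\cite{EW86}. For a graph, it is the parametric minimum spanning
tree~\cite{Gus79}. In bicriteria optimization, it is the list of extreme
supported solutions~\cite{BFR26}. Its length is well understood. Dey~\cite{Dey98}
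proved that a matroid of rank $r$ on $m$ elements has $O(mr^{1/3})$
\emph{breakpoints}, the parameter values at which the basis changes.
Eppstein~\cite{Epp98} constructed matroids with $\Omega(mr^{1/3})$ of them.

Algorithms have kept pace with these bounds in the uniform case, where a level
can be traced in polylogarithmic time per vertex~\cite{EW86}. For a graph with
$n$ vertices, Fern\'andez-Baca, Slutzki, and Eppstein~\cite{FSE96} find all the
trees in $O(mn\log n)$ time. Agarwal et al.~\cite{AEGH98} spend
$O(n^{2/3}\log^{O(1)} n)$ time per tree, which, combined with Dey's bound, gives
the same total up to logarithms.

For general matroids, two methods are in use. One visits all $\Theta(m^2)$
crossings between the weight functions and tests independence at
each~\cite{HBRS23,HR25}. The other, due to Eisner and Severance~\cite{ES76},
runs the greedy algorithm a constant number of times per breakpoint. Both are at
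least quadratic in $m$ in the worst case, even when the rank is constant. Cong,
Xu, and Zhou~\cite{CXZ26} recently pointed out that general matroids have no
efficient counterpart to the level algorithms.

We close this gap, up to logarithmic factors. Our algorithm accesses the matroid
only as a backtracking greedy algorithm would: it tries to add an element to the
current independent set, or it removes the element added last. On an input with
$k$ breakpoints, it uses
\[
    O\!\left(\min\left\{\, m r^{1/3},\; m+m^{2/3}k^{2/3} \,\right\}\cdot\log^2 m\right)
\]
such operations and as much additional time (Theorem~\ref{thm:main}). By
Eppstein's construction, no algorithm can list the breakpoints in
$o(mr^{1/3})$ time in the worst case. The bound carries over, with the cost of a
test as the only overhead, to scheduling, linear, and graphic matroids, and to
nonlinear bicriteria problems such as the minimum-product basis.

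The algorithm halves the parameter range recursively. In each interval, it
removes the elements whose membership in the basis is determined by the orders
of the weights at the two ends. The difficulty is that the remaining elements
need not take part in any breakpoint. Sections~\ref{sec:background}
and~\ref{sec:preliminaries} set up the problem and the pruning rule. In
Section~\ref{sec:transpositions}, we show that every remaining element does take
part in a breakpoint once the lines are redrawn, inside the interval, as
suitable pseudolines. Disjoint intervals can be redrawn independently, so the
pseudoline version of Dey's bound pays for an entire level of the recursion.
Section~\ref{sec:algorithm} turns this into an algorithm, using the offline
contraction technique of Eppstein~\cite{Epp94} to carry out the pruning.

\section{Background}
\label{sec:background}

\subsection{Greedy bases}

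Let $M$ be a matroid of rank $r\ge1$ on a set $E$ of $m\ge2$ elements, with rank
function $\rk$ and closure $\cl$; see~\cite{Oxl11} for the terminology. By an
\emph{order} we mean a linear order on $E$, lightest element first. The
\emph{greedy basis} of an order $\pi$ is
\[
    B(\pi)=\big\{\, e\in E : e\notin\cl\{f : f \text{ precedes } e \text{ in } \pi\}\,\big\}.
\]
It is the unique minimum basis for any weights that increase strictly along
$\pi$. The last element of a circuit is never in $B(\pi)$. The complement
$E\setminus B(\pi)$ is the greedy basis of the dual matroid $M^*$ for the
reverse of $\pi$. For a minor $N$ of $M$, we write $B_N(\pi)$ for the greedy
basis of $N$ under the restriction of $\pi$.

\begin{lemma}
\label{lem:minor}
If $C\subseteq B(\pi)$ and $D\cap B(\pi)=\emptyset$, then
$B(\pi)=C\cup B_{M/C\setminus D}(\pi)$.
\end{lemma}
\begin{proof}
The bases of $M$ that contain $C$ and avoid $D$ are the sets $C\cup B'$, where
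$B'$ is a basis of $M/C\setminus D$. The unique minimum basis of $M$ is one of
them.
\end{proof}

\begin{lemma}
\label{lem:transposition}
Suppose $x$ immediately precedes $y$ in $\pi$, and $\pi'$ is obtained by
transposing them. Then $B(\pi')$ is either $B(\pi)$ or $B(\pi)-x+y$.
\end{lemma}
\begin{proof}
Element $x$ gains a predecessor, so it can only leave the basis. Element $y$
loses one, so it can only enter. No other set of predecessors changes, and the
two bases have the same size.
\end{proof}

We call a transposition a \emph{swap} if it changes the greedy basis.

\subsection{The oracle}
\label{sec:oracle}

The matroid is given by an oracle that keeps an independent set $S$ on a stack,
initially empty. The operation $\mathsf{push}(e)$ reports whether $S+e$ is
independent and, if so, adds $e$ to the stack. The operation $\mathsf{pop}$
removes the top element. This is a restricted form of the dynamic independence
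oracle of Blikstad et al.~\cite{BMNT23}. We count each operation as one step, as
we do arithmetic operations and comparisons on real numbers.

Suppose the stack holds $C$. To \emph{scan} a list of elements is to push them
in order, record which are accepted, and pop those again. A scan takes linear
time and returns the greedy basis of $M/C$ restricted to the list. We can
therefore work in a minor by keeping its contracted elements on the stack and
ignoring its deleted elements.

\subsection{Sweeps}

\begin{definition}
A {\bf sweep} is a sequence of orders in which consecutive orders differ by one
adjacent transposition, and no pair of elements is transposed twice. We write
$K(M)$ for the largest number of swaps in any sweep of $M$.
\end{definition}

Any two orders are joined by a sweep, for example by bubble sort. Such a sweep
transposes exactly the pairs on which the two orders disagree. Call a list of
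orders \emph{monotone} if every pair of elements changes its relative order at
most once along the list. Joining the consecutive orders of a monotone list by
sweeps produces a sweep.

Sweeps are the combinatorial form of pseudoline arrangements. Tamaki and
Tokuyama~\cite{TT03} extended Dey's method to this setting. We need the
following statement, which Appendix~\ref{sec:swap-analysis} derives from their
planarity theorem.

\begin{thm}
\label{thm:dey}
$K(M)\le 4mr^{1/3}$.
\end{thm}

\subsection{Selection and incidences}

We use two further results from computational geometry.

\begin{thm}[Slope selection~\cite{CSSS89}]
\label{thm:selection}
Given $n$ lines in general position and an integer $j$, the $j$-th leftmost
vertex of their arrangement can be found deterministically in $O(n\log n)$ time.
\end{thm}

\begin{thm}[Szemer\'edi--Trotter bound for curves~\cite{CEGSW90,Sze97}]
\label{thm:incidences}
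If any two of $m$ simple curves in the plane share at most one point, then they
have $O(m^{2/3}p^{2/3}+m+p)$ incidences with any set of $p$ points.
\end{thm}

\section{Preliminaries}
\label{sec:preliminaries}

Each element $e$ has a weight $w_e(t)=a_e+b_et$, which we view as a line. We
refer to the parameter $t$ as time.

\begin{definition}
The input is {\bf non-degenerate} if the slopes $b_e$ are distinct and no two
pairs of lines cross at the same time.
\end{definition}

We assume non-degeneracy throughout. The orders by weight then form a sweep, and
its swaps are the breakpoints. We denote their number by $k$. The task is to
report the minimum basis as $t\to-\infty$, followed by the swaps and their times
in increasing order. A degenerate input can be perturbed
symbolically~\cite{EM90}. At any time that is not a crossing of two distinct
lines, the perturbed order is consistent with the true weights, so the reported
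basis is minimum. In that case, $k$ counts the swaps after the perturbation.

A \emph{slab} is an open interval $I=(s,t)$, possibly unbounded. Its \emph{end
orders} are $\alpha$, the order by weight just after $s$, and $\beta$, the order
just before $t$. We write $e\prec_I f$ if $e$ precedes $f$ in both end orders
or, equivalently, if $w_e<w_f$ throughout $I$. The order by weight at any
non-crossing time in $I$ is a linear extension of $\prec_I$. For $f\in E$, let
\begin{align*}
    L(f) &= \{\, e : e \text{ precedes } f \text{ in both } \alpha \text{ and } \beta \,\},\\
    R(f) &= \{\, e : e \text{ precedes } f \text{ in at least one of } \alpha \text{ and } \beta \,\}.
\end{align*}

\begin{definition}
An element $f$ is {\bf excluded} on $I$ if $f\in\cl L(f)$. It is {\bf forced} if
$f\notin\cl R(f)$. Otherwise it is {\bf undecided}. We call this the {\bf type}
of $f$, and denote the three sets of elements by $\Out(I)$, $\In(I)$, and $U(I)$.
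\end{definition}

The three sets partition $E$ because $L(f)\subseteq R(f)$. They are the analogue
for a partial order of the possibly and necessarily optimal elements under
interval weights~\cite{KZ07}, as the next lemma shows.

\begin{lemma}
\label{lem:extensions}
An element $f$ is excluded iff $f\notin B(\pi)$ for every linear extension $\pi$
of $\prec_I$. It is forced iff $f\in B(\pi)$ for every such $\pi$.
\end{lemma}
\begin{proof}
In every linear extension, the set of predecessors of $f$ contains $L(f)$ and is
contained in $R(f)$. Each of $L(f)$, $L(f)+f$, $R(f)$, and $R(f)+f$ is a down-set
of $\prec_I$, so both extremes are attained.
\end{proof}

Let $M_I=M/\In(I)\setminus\Out(I)$, a matroid on $U(I)$. By
Lemmas~\ref{lem:minor} and~\ref{lem:extensions},
\begin{equation}
\label{eq:minor}
    B(\pi)=\In(I)\cup B_{M_I}(\pi)
    \qquad\text{for every linear extension $\pi$ of $\prec_I$.}
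\end{equation}
In particular, if $U(I)$ is empty, then $I$ contains no breakpoint. If $U(I)$ is
not empty, then two of its lines cross in $I$. Otherwise, $\prec_I$ would be
total on $U(I)$, and \eqref{eq:minor} would give the same basis for all $\pi$.

\begin{lemma}[Nested Slabs]
\label{lem:nested}
Let $J\subseteq I$ be slabs. Then $\In(I)\subseteq\In(J)$ and
$\Out(I)\subseteq\Out(J)$. An element of $U(I)$ has the same type on $J$ in the
minor $M_I$ as it does in $M$.
\end{lemma}
\begin{proof}
Every linear extension of $\prec_J$ is a linear extension of $\prec_I$. This
gives the two inclusions, and it shows that \eqref{eq:minor} holds for all linear
extensions of $\prec_J$. Their restrictions to $U(I)$ are exactly the linear
extensions of $\prec_J$ restricted to $U(I)$, since a linear extension of an
induced subposet extends to the whole poset. Now apply
Lemma~\ref{lem:extensions} to both $M$ and $M_I$.
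\end{proof}

\section{Undecided Elements from Transpositions}
\label{sec:transpositions}

The cost of a slab in our algorithm is roughly $|U(I)|$. This can be far larger
than the number of breakpoints in $I$. For example, take the uniform matroid of
rank one and two lines that meet inside the slab. Add $m-2$ lines of intermediate
slopes, all passing close to a single point slightly above the meeting point.
There is one breakpoint. But every pair of lines crosses in the slab, so all $m$
elements are undecided.

We bound the number of undecided elements by using the fact that $U(I)$ depends
only on the end orders. We are free to choose how to get from $\alpha$ to
$\beta$.

\paragraph{Two sweeps.}
List the elements as $e_1,\dots,e_m$ according to $\alpha$, and define the orders
\begin{align*}
    \sigma_i &:\quad \{e_1,\dots,e_i\} \text{ sorted by } \beta,
                 \text{ followed by } e_{i+1},\dots,e_m;\\
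    \rho_i   &:\quad e_1,\dots,e_{i-1},
                 \text{ followed by } \{e_i,\dots,e_m\} \text{ sorted by } \beta.
\end{align*}
We pass from $\sigma_{i-1}$ to $\sigma_i$ by moving $e_i$ toward the front, past
the elements $e_j$, $j<i$, that follow it in $\beta$. These transpositions form a
sweep from $\sigma_0=\alpha$ to $\sigma_m=\beta$, the \emph{forward sweep}. We
pass from $\rho_{i+1}$ to $\rho_i$ by moving $e_i$ toward the back, past the
elements $e_j$, $j>i$, that precede it in $\beta$. These form the \emph{backward
sweep} from $\rho_{m+1}=\alpha$ to $\rho_1=\beta$.

Both sweeps are insertion sorts. If the elements are placed in a grid according
to their positions in $\alpha$ and $\beta$, the forward sweep is the
column-by-column traversal of monotone paths that Morozov and Patel~\cite{MP21}
use for $2$-filtrations.

\begin{lemma}
\label{lem:witness}
Element $e_i$ is excluded iff $e_i\notin B(\sigma_i)$. It is forced iff
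$e_i\in B(\rho_i)$.
\end{lemma}
\begin{proof}
The set of predecessors of $e_i$ is $L(e_i)$ in $\sigma_i$ and $R(e_i)$ in
$\rho_i$.
\end{proof}

Thus a single sweep shows each element its best case, and another shows each
element its worst case. We now bound the undecided elements in a family of slabs,
first for arbitrary inputs and then for inputs with few breakpoints.

\subsection{Worst Case}

\begin{thm}
\label{thm:packing}
If $I_1,\dots,I_q$ are pairwise disjoint slabs, then
\[
    \sum_{j=1}^q |U(I_j)| \;\le\; 2K(M) \;\le\; 8mr^{1/3}.
\]
\end{thm}
\begin{proof}
Number the slabs from left to right, and let $\alpha_j,\beta_j$ be the end orders
of $I_j$. Two lines cross only once, so the list
$\alpha_1,\beta_1,\alpha_2,\dots,\alpha_q,\beta_q$ is monotone. Join each
$\alpha_j$ to $\beta_j$ by the forward sweep of $I_j$, and each $\beta_j$ to
$\alpha_{j+1}$ by any sweep. The result is a sweep of $M$, so it has at most
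$K(M)$ swaps.

By Lemma~\ref{lem:witness}, every element of $U(I_j)\setminus B(\alpha_j)$ enters
the basis during the forward sweep of $I_j$. Only one element enters in each
swap. Therefore,
\[
    \sum_j |U(I_j)\setminus B(\alpha_j)|\le K(M).
\]
Now repeat the construction with the backward sweeps. Every element of
$U(I_j)\cap B(\alpha_j)$ leaves the basis during the backward sweep of $I_j$, so
\[
    \sum_j |U(I_j)\cap B(\alpha_j)|\le K(M).
\]
Adding the two inequalities and applying Theorem~\ref{thm:dey} completes the
proof.
\end{proof}

\subsection{Few Breakpoints}

Let $c(I)=|B(\alpha)\setminus B(\beta)|$. This is at most the number of
breakpoints in $I$. In the example above, the undecided elements form a single
antichain of $\prec_I$. In general, they can be covered by $2c(I)$ antichains.

\begin{lemma}[Short Chains]
\label{lem:chains}
Every chain of $\prec_I$ contained in $U(I)$ has at most $2c(I)$ elements.
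\end{lemma}
\begin{proof}
Let $Z=B(\alpha)\cap B(\beta)$, and let $f_1\prec_I\dots\prec_I f_g$ be elements
outside $Z$, none of them excluded. We claim that $Z\cup\{f_1,\dots,f_g\}$ is
independent. If not, take the least $i$ for which $Z\cup\{f_1,\dots,f_i\}$
contains a circuit $\Gamma$. Then $f_i\in\Gamma$. The last element of $\Gamma$ in
$\alpha$ is not in $B(\alpha)$, hence not in $Z$, so it is $f_i$. For the same
reason, $f_i$ is the last element of $\Gamma$ in $\beta$. Thus
$\Gamma-f_i\subseteq L(f_i)$ and $f_i$ is excluded, a contradiction. The claim
gives $g\le r-|Z|=c(I)$.

Next apply this argument to $M^*$, with both orders reversed. The greedy bases
are replaced by their complements, so $c(I)$ is unchanged. By
Lemma~\ref{lem:extensions}, forced and excluded elements trade places. It follows
that a chain in $B(\alpha)\cup B(\beta)$ with no forced element has at most $c(I)$
elements.

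Every element lies either outside $Z$ or inside $B(\alpha)\cup B(\beta)$, so a
chain of undecided elements is covered by two chains of the kinds just bounded.
\end{proof}

\begin{thm}
\label{thm:sensitive}
If $I_1,\dots,I_q$ are pairwise disjoint slabs, then
\[
    \sum_{j=1}^q |U(I_j)| \;=\; O\big(m+m^{2/3}k^{2/3}\big).
\]
\end{thm}
\begin{proof}
We redraw the lines so that each antichain passes through a single point.

Fix one slab $I$, with end orders $\alpha$ and $\beta$. For $e\in E$, let $h(e)$ be
the largest size of a chain in $U(I)$ all of whose elements are $\preceq_I e$. Set
$\lambda(e)=h(e)$ if $e$ is undecided, and $\lambda(e)=h(e)+\frac12$ otherwise.
If $e\prec_I f$, then $\lambda(e)\le\lambda(f)$, and the inequality is strict when
both are undecided. Call the undecided elements with a given value of $\lambda$ a
\emph{layer}. Each layer is an antichain, so $\alpha$ and $\beta$ order it in
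opposite ways. By Lemma~\ref{lem:chains}, there are at most $2c(I)$ layers.

Let $\alpha'$ be the order by $\lambda$ with ties broken by $\alpha$, and let
$\beta'$ be the order by $\lambda$ with ties broken by $\beta$. Along the list
$\alpha,\alpha',\beta',\beta$, a pair comparable in $\prec_I$ never changes its
relative order. An incomparable pair changes it exactly once: between $\alpha'$
and $\beta'$ if its two values of $\lambda$ are equal, and in one of the other two
steps if they are not. Each layer occupies the same block of consecutive
positions in $\alpha'$ and $\beta'$, and is reversed between them.

Concatenate these lists for all the slabs, from left to right. The result is
monotone. Draw its $i$-th order on the vertical line $x=i$, with the element in
position $y$ at the point $(i,y)$, and join the consecutive points of each element
by segments. This gives $m$ curves, any two of which meet at most once. A layer
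that is reversed in positions $u,\dots,v$ between $x=i$ and $x=i+1$ has all its
curves passing through $\big(i+\frac12,\frac{u+v}2\big)$.

We obtain $p\le\sum_j 2c(I_j)\le 2k$ distinct points, with at least
$\sum_j|U(I_j)|$ incidences. Theorem~\ref{thm:incidences} gives the bound, since
$k\le m^2$ implies $k\le m^{2/3}k^{2/3}$.
\end{proof}

\paragraph{Implications.}
Neither theorem makes any assumption about how the slabs are chosen. An algorithm
may split the time axis however it likes, provided it spends near-linear time in
$|U(I)|$ on each slab and the recursion is shallow. The redrawn arrangements are
needed only for the analysis.

\section{Algorithm}
\label{sec:algorithm}

The algorithm finds the initial basis with one scan of $E$, in order of decreasing
slope. It then explores a binary tree of slabs, whose root is $(-\infty,\infty)$.
Appendix~\ref{sec:algorithm-summary} gives the pseudocode.

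\paragraph{Invariant.}
When we enter a slab $J$ whose parent is $I$, the stack holds exactly $\In(I)$, and
we are given the list $U(I)$. In other words, we have access to the minor $M_I$.
At the root, the stack is empty and the list is $E$. When we leave a slab, the
stack is as we found it.

\paragraph{Slab traversal.}
On entering $J=(s,t)$, we determine the type of each element of the given list, as
described in Section~\ref{sec:classification}. By Lemma~\ref{lem:nested}, the types
computed in the minor are the types in $M$. We push the newly forced elements.
These operations succeed because $\In(J)$ is contained in a basis. The stack now
holds $\In(J)$, and the undecided elements of the list are $U(J)$.

If $U(J)$ is empty, then $J$ has no breakpoints and is a leaf. Otherwise, consider
the times in $J$ at which two lines of $U(J)$ cross. There is at least one, and we
let $\tau$ be their median. We recurse on $(s,\tau)$. We then scan $U(J)$ in the
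orders just before and just after $\tau$. By \eqref{eq:minor}, the two results
differ iff $\tau$ is a breakpoint, and in that case their difference is the swap to
report. Finally, we recurse on $(\tau,t)$. In either case, we finish by popping the
elements that we pushed.

\subsection{Classification}
\label{sec:classification}

Lemma~\ref{lem:witness} reduces the types to questions about two sequences of
orders. In each sequence, one element moves at a time, and all the moves are known
in advance. The following lemma answers such questions. Its proof is Eppstein's
offline minimum spanning tree algorithm~\cite{Epp94}, restated for matroids.

\begin{lemma}
\label{lem:offline}
Let $N$ be a minor of $M$ on elements $g_1,\dots,g_n$, whose contracted set is on
the stack. Suppose each element has an old key and a new key, all $2n$ keys being
distinct. Let $\theta_i$ be the order by key when $g_1,\dots,g_i$ use their new
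keys and the rest use their old keys. In $O(n\log 2n)$ time, we can decide for
every $i$ whether $g_i\in B_N(\theta_i)$.
\end{lemma}
\begin{proof}
We recurse on ranges $[p,q]$ of indices, starting from $[1,n]$. Call the elements
of $A=\{g_p,\dots,g_q\}$ \emph{active}. Every other element has the same key in all
of $\theta_p,\dots,\theta_q$. The call for $[p,q]$ receives a minor $N'$, on a set
$W\supseteq A$, such that
\[
    B_{N'}(\theta_i)=B_N(\theta_i)\cap W \qquad\text{for } p\le i\le q.
\]
Let $P=W\setminus A$, sorted by key, and perform two scans in $N'$.
\begin{enumerate}
\item Scan $P$ alone, and let $Y$ be the accepted set. An element of $P\setminus Y$
is spanned by the earlier elements of $P$. It is therefore in none of the bases
$B_{N'}(\theta_i)$, $p\le i\le q$.
\item Scan $A$ followed by $P$, and let $C$ be the set of accepted elements of $P$.
An element of $C$ is not spanned by $A$ together with the earlier elements of $P$.
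It is therefore in all of these bases.
\end{enumerate}
We have $C\subseteq Y$. Measuring ranks in $N'$,
\[
    |Y|-|C| = \rk(P)-\big(\rk(P\cup A)-\rk(A)\big)\le \rk(A)\le|A|.
\]
Contract $C$ by pushing it, and delete $P\setminus Y$. By Lemma~\ref{lem:minor},
the new minor has the same property as $N'$, and it has at most $2|A|$ elements. If
$p=q$, one more scan, in the order $\theta_p$, gives the answer for $g_p$.
Otherwise, we pass the new minor to the two halves of the range. Before returning,
we pop $C$.

We sort the $2n$ keys once, and each call filters the sorted list of its parent. A
call then takes $O(|W|)$ time. Since $|W|$ is at most twice the length of the
parent's range, each of the $O(\log 2n)$ levels takes $O(n)$ time.
\end{proof}

\begin{corollary}
\label{cor:classification}
The types of all the elements of an $n$-element minor on a given slab can be found
in $O(n\log 2n)$ time.
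\end{corollary}
\begin{proof}
Sort the elements to get their positions $\alpha(e)$ and $\beta(e)$ in the end
orders, and list them as $e_1,\dots,e_n$ according to $\alpha$. We compare keys
lexicographically.

Apply Lemma~\ref{lem:offline} with $g_i=e_i$, old keys $(1,\alpha(e))$, and new
keys $(0,\beta(e))$. Then $\theta_i=\sigma_i$. Apply it again with
$g_i=e_{n+1-i}$, old keys $(0,\alpha(e))$, and new keys $(1,\beta(e))$. Then
$\theta_i=\rho_{n+1-i}$. By Lemma~\ref{lem:witness}, the first run identifies the
excluded elements and the second identifies the forced ones.
\end{proof}

\subsection{Analysis}
\label{sec:analysis}

\begin{thm}
\label{thm:main}
The algorithm reports the initial basis and all $k$ breakpoints, in order, using
\[
    O\Big(m\log m+\min\big\{K(M),\; m+m^{2/3}k^{2/3}\big\}\cdot\log^2 m\Big)
\]
time and oracle operations. In particular, it runs in $O(mr^{1/3}\log^2m)$ time on
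every matroid.
\end{thm}
\begin{proof}
A leaf contains no breakpoint. Every breakpoint in any other slab either is the
splitting time $\tau$ or lies in one of the two children. So each breakpoint is
reported once, and the order of the recursion is the order of time.

Let $\chi(J)$ be the number of pairs in $U(J)$ that cross in $J$. If $J'$ is a child
of $J$, then $U(J')\subseteq U(J)$ by Lemma~\ref{lem:nested}, and the choice of the
median gives $\chi(J')\le\chi(J)/2$. At the root, $\chi\le m^2$, and a slab with
$\chi(J)=0$ is a leaf. The tree therefore has depth $O(\log m)$.

To find the median in $J=(s,t)$, we count the crossings among the lines of $U(J)$
up to time $s$, and those inside $J$. Both are inversion counts between two orders,
which merge sort provides. They determine the rank of the median among all the
vertices of the arrangement of $U(J)$, and Theorem~\ref{thm:selection} finds it.

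Charge to a non-leaf slab $J$ its median, its two scans, and the classification and
stack operations in its two children. By Corollary~\ref{cor:classification}, the
charge is $O(|U(J)|\log m)$. The initial scan and the classification at the root
take $O(m\log m)$ time. Slabs at the same depth are disjoint, so
Theorems~\ref{thm:packing} and~\ref{thm:sensitive} bound the sum of $|U(J)|$ at each
depth. Summing over the depths gives the result.
\end{proof}

For $r\le m/2$, there are inputs with $\Omega(mr^{1/3})$ breakpoints~\cite{Epp98}.
The worst-case running time is thus within a factor $O(\log^2m)$ of the best
possible.

\paragraph{Concrete matroids.}
Because deletions only undo insertions, the oracle is easy to implement. The total
time is the bound of Theorem~\ref{thm:main} multiplied by the cost of one
operation.
\begin{itemize}
\item For unit-time jobs with deadlines, a set is independent iff, for every $d$, at
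most $d$ of its jobs are due by time $d$. We keep the slacks of these inequalities
in a balanced tree, at a cost of $O(\log m)$ per operation. The total is
$O(mr^{1/3}\log^3m)$.
\item For the columns of an $r\times m$ matrix, we reduce each new vector against
those on the stack, using $O(r^2)$ field operations. The total is
$O(mr^{7/3}\log^2m)$.
\item For a simple graph with $n$ vertices, union by size without path compression
supports both operations in $O(\log n)$ time. The total is $O(mn^{1/3}\log^3n)$.
\end{itemize}

\paragraph{Two criteria.}
Write $a(B)=\sum_{e\in B}a_e$ and $b(B)=\sum_{e\in B}b_e$. The standard reduction
from bicriteria to parametric optimization (see, e.g.,~\cite{Epp23}) gives the
following.

\begin{corollary}
The convex hull of the points $(a(B),b(B))$, over all bases $B$, can be computed in
$O(mr^{1/3}\log^2m)$ time. Within the same time, we can find a basis that minimizes
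a given quasi-concave function of $(a(B),b(B))$, provided the function can be
evaluated in constant time.
\end{corollary}
\begin{proof}
Every vertex of the hull is the unique minimizer of $x+ty$, or of $-x-ty$, for all
$t$ in some open interval. Run the algorithm with the weights $w$ and with $-w$,
updating $a(B)$ and $b(B)$ at each swap. This lists the vertices in order. A
quasi-concave function attains its minimum over a polygon at a vertex, and we
recover the corresponding basis by replaying the swaps.
\end{proof}

Examples are the product $a(B)\,b(B)$ of positive costs, and the mean--risk
objective $a(B)+\sqrt{b(B)}$ with nonnegative variances $b_e$.

\section{Conclusion}

The minimum bases of a parametric matroid can be listed almost as fast as they can
be written down in the worst case, using nothing more than greedy scans of minors.
The running time is controlled by $K(M)$, so any better bound on sweeps for a
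special class of matroids speeds up the same algorithm on that class.

Two questions remain. We do not know whether the logarithmic factors are necessary.
We also have no lower bound that matches the term $m^{2/3}k^{2/3}$, and we do not
know whether time near-linear in $m+k$ is possible for every matroid in this oracle
model.

\begin{thebibliography}{99}
\small

\bibitem{AEGH98}
P.~K. Agarwal, D.~Eppstein, L.~J. Guibas, and M.~R. Henzinger.
Parametric and kinetic minimum spanning trees.
In \emph{Proc.\ 39th FOCS}, 596--605, 1998.

\bibitem{BFR26}
O.~Bachtler, F.~Fritz, and S.~Ruzika.
An adjacency-based algorithm for computing all extreme-supported non-dominated
points of a bi-objective combinatorial optimisation problem.
arXiv:2601.19615, 2026.

\bibitem{BMNT23}
J.~Blikstad, S.~Mukhopadhyay, D.~Nanongkai, and T.-W. Tu.
Fast algorithms via dynamic-oracle matroids.
In \emph{Proc.\ 55th STOC}, 2023. arXiv:2302.09796.

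\bibitem{CEGSW90}
K.~L. Clarkson, H.~Edelsbrunner, L.~J. Guibas, M.~Sharir, and E.~Welzl.
Combinatorial complexity bounds for arrangements of curves and spheres.
\emph{Discrete Comput.\ Geom.}, 5:99--160, 1990.

\bibitem{CSSS89}
R.~Cole, J.~S. Salowe, W.~L. Steiger, and E.~Szemer\'edi.
An optimal-time algorithm for slope selection.
\emph{SIAM J.\ Comput.}, 18:792--810, 1989.

\bibitem{CXZ26}
Y.~Cong, C.~Xu, and Y.~Zhou.
Large-scale trade-off curve computation for incentive allocation with cardinality
and matroid constraints.
arXiv:2609.20699, 2026.

\bibitem{Dey98}
T.~K. Dey.
Improved bounds for planar $k$-sets and related problems.
\emph{Discrete Comput.\ Geom.}, 19:373--382, 1998.

\bibitem{EM90}
H.~Edelsbrunner and E.~P. M\"ucke.
Simulation of simplicity: a technique to cope with degenerate cases in geometric
algorithms.
\emph{ACM Trans.\ Graph.}, 9:66--104, 1990.

\bibitem{EW86}
H.~Edelsbrunner and E.~Welzl.
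Constructing belts in two-dimensional arrangements with applications.
\emph{SIAM J.\ Comput.}, 15:271--284, 1986.

\bibitem{ES76}
M.~J. Eisner and D.~G. Severance.
Mathematical techniques for efficient record segmentation in large shared databases.
\emph{J.\ ACM}, 23:619--635, 1976.

\bibitem{Epp94}
D.~Eppstein.
Offline algorithms for dynamic minimum spanning tree problems.
\emph{J.\ Algorithms}, 17:237--250, 1994.

\bibitem{Epp98}
D.~Eppstein.
Geometric lower bounds for parametric matroid optimization.
\emph{Discrete Comput.\ Geom.}, 20:463--476, 1998.

\bibitem{Epp23}
D.~Eppstein.
A stronger lower bound on parametric minimum spanning trees.
\emph{Algorithmica}, 85, 2023. arXiv:2105.05371.

\bibitem{FSE96}
D.~Fern\'andez-Baca, G.~Slutzki, and D.~Eppstein.
Using sparsification for parametric minimum spanning tree problems.
\emph{Nordic J.\ Comput.}, 3:352--366, 1996.

\bibitem{Gus79}
D.~Gusfield.
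Bounds for the parametric minimum spanning tree problem.
In \emph{Proc.\ West Coast Conf.\ on Combinatorics, Graph Theory and Computing},
173--181, 1979.

\bibitem{HBRS23}
N.~Hausbrandt, O.~Bachtler, S.~Ruzika, and L.~E. Sch\"afer.
Parametric matroid interdiction.
arXiv:2310.05147, 2023.

\bibitem{HR25}
N.~Hausbrandt and S.~Ruzika.
Multi-parametric matroids: applications to interdiction and weight set decomposition.
arXiv:2503.08178, 2025.

\bibitem{KZ07}
A.~Kasperski and P.~Zieli\'nski.
On combinatorial optimization problems on matroids with uncertain weights.
\emph{European J.\ Oper.\ Res.}, 177:851--864, 2007.

\bibitem{MP21}
D.~Morozov and A.~Patel.
Output-sensitive computation of generalized persistence diagrams for 2-filtrations.
arXiv:2112.03980, 2021.

\bibitem{Oxl11}
J.~Oxley.
\emph{Matroid Theory}. Oxford University Press, second edition, 2011.

\bibitem{SS03}
M.~Sharir and S.~Smorodinsky.
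Extremal configurations and levels in pseudoline arrangements.
In \emph{Proc.\ 8th WADS}, 2003.

\bibitem{Sze97}
L.~A. Sz\'ekely.
Crossing numbers and hard Erd\H{o}s problems in discrete geometry.
\emph{Combin.\ Probab.\ Comput.}, 6:353--358, 1997.

\bibitem{TT03}
H.~Tamaki and T.~Tokuyama.
A characterization of planar graphs by pseudo-line arrangements.
\emph{Algorithmica}, 35:269--285, 2003.

\end{thebibliography}

\clearpage
\appendix

\section{Swap Analysis}
\label{sec:swap-analysis}

We prove Theorem~\ref{thm:dey}. The argument is Dey's~\cite{Dey98}, in the pseudoline
form due to Tamaki and Tokuyama~\cite{TT03}; we include it to have the exact statement
for matroids.

Extend the given sweep until it reaches the reverse of its first order. This can only
add swaps. Every pair is now transposed exactly once, so the sweep describes a simple
arrangement of $m$ pseudolines whose vertices are the transpositions. We say
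\emph{below} for ``precedes,'' and we label the elements by their initial positions.
Every transposition then moves an element above one with a larger label.

Two vertices on disjoint pairs of pseudolines form a \emph{diamond} if each of them
lies vertically between the two pseudolines of the other.

\begin{thm}[\cite{TT03,SS03}]
\label{thm:diamond}
In a simple arrangement of $n$ pseudolines, a set of vertices that contains no diamond
has size at most $3n$.
\end{thm}

\paragraph{Tokens.}
Place $r$ tokens on the elements of the initial basis. A token travels with the element
that carries it, except at a swap, where it passes from the leaving element to the
entering one. By Lemma~\ref{lem:transposition}, the token keeps the lower of the two
positions during a swap, and the labels of its carriers increase.

\begin{lemma}
\label{lem:tokens}
If an element $z$ ever carries a token $T$, then $T$ is on or below $z$ at all times.
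In total, pairs of tokens exchange their relative order at most $mr$ times.
\end{lemma}
\begin{proof}
Fix a token $T$ and any element $z$. While the carrier of $T$ has a smaller label than
$z$, the token can only move from below $z$ to above it, or from below $z$ onto it. If
the token is on $z$, it can only leave for the position below $z$. Once the carrier has
a larger label than $z$, the token can only move from above $z$ to below it. This proves
the first claim. It also shows that $T$ passes from one side of $z$ to the other at most
twice. When two tokens exchange order, each passes the carrier of the other, so there are
at most $r\cdot2m/2$ exchanges.
\end{proof}

\begin{lemma}
\label{lem:diamonds}
The swaps form at most $mr$ diamonds.
\end{lemma}
\begin{proof}
Consider a diamond $(v,v')$, in which the earlier swap $v$ passes a token $T$ from $x$ to
$y$, and the later swap $v'$ passes a token $T'$ from $x'$ to $y'$. At $v$, the element
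$x'$ is below $T$, so Lemma~\ref{lem:tokens} puts $T'$ strictly below $T$. At $v'$, the
element $y$ is below $T'$, so $T$ is strictly below $T'$. Thus $T\ne T'$, and $T$ drops
below $T'$ at some exchange between $v$ and $v'$. Charge the diamond to the first such
exchange. By Lemma~\ref{lem:tokens}, it suffices to show that no exchange is charged
twice.

Suppose $(v,v')$ and $(u,u')$ are charged to the same exchange. Then $v$ and $u$ are swaps
of the same token $T$, $v'$ and $u'$ are swaps of the same token $T'$, and both $v$ and $u$
come before both $v'$ and $u'$. Assume that $v$ comes strictly before $u$. Let $y$ be the
element that enters at $v$, and let $z$ be the element that leaves at $u$. We compare $T'$
with $z$ in two ways.
\begin{itemize}
\item Let $u'$ pass $T'$ from $p$ to $q$. Since $(u,u')$ is a diamond, $p$ is below $z$ at
both $u$ and $u'$, and hence at all times in between. The element $q$ is above $z$ at $u$
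and below it at $u'$, and hence below it from then on. The token $T'$ is always on or below
both $p$ and $q$. So it is strictly below $z$ at all times after $u$, and in particular at
$v'$.
\item Either $z=y$, or $z$ is a later carrier of $T$ than $y$. In the second case, $z$ has
the larger label and is below $y$ while it carries $T$, so it stays below $y$ afterwards.
Since $(v,v')$ is a diamond, $T'$ is above $y$ at $v'$. So it is above $z$ at $v'$.
\end{itemize}
The two conclusions contradict each other. Therefore $u=v$. Reversing time preserves swaps,
tokens, and diamonds, so the same argument gives $u'=v'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dey}]
Let $s$ be the number of swaps. We may assume $s>4m$. Keep each pseudoline independently
with probability $p=4m/s$. A swap survives with probability $p^2$, and a diamond with
probability $p^4$. Discarding one swap from each surviving diamond leaves a set with no
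diamonds. Taking expectations in Theorem~\ref{thm:diamond} and using
Lemma~\ref{lem:diamonds},
\[
    p^2s-p^4mr\le 3pm.
\]
Substituting the value of $p$ gives $s^3\le64m^3r$.
\end{proof}

\section{Algorithm Summary}
\label{sec:algorithm-summary}

\begin{algorithm}[H]
\DontPrintSemicolon
\SetKwProg{Proc}{procedure}{}{}
scan $E$ in order of decreasing slope, and output the accepted set\;
$\textsc{Traverse}(-\infty,\infty,E)$\;
\BlankLine
\Proc{$\textsc{Traverse}(s,t,W)$}{
    find the type of each element of $W$ on $(s,t)$, using Corollary~\ref{cor:classification}\;
    push the forced elements of $W$\;
    $U\gets$ the undecided elements of $W$\;
    \If{$U\ne\emptyset$}{
        $\tau\gets$ the median time in $(s,t)$ at which two lines of $U$ cross\;
        $\textsc{Traverse}(s,\tau,U)$\;
        $B^-\gets$ the result of scanning $U$ in the order just before $\tau$\;
        $B^+\gets$ the result of scanning $U$ in the order just after $\tau$\;
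        \lIf{$B^-\ne B^+$}{output $(\tau,\;B^-\setminus B^+,\;B^+\setminus B^-)$}
        $\textsc{Traverse}(\tau,t,U)$\;
    }
    pop the forced elements of $W$\;
}
\caption{Parametric minimum basis}
\end{algorithm}

\end{document}
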